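\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\claim}[2]{\par\smallskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip\noindent\emph{Proof of Claim #1.}}
\newcommand{\claimqed}{{\renewcommand{\qedsymbol}{$\blacksquare$}\qed}\par\smallskip}

\title{The strong colouring conjecture for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_s(G)$ be the strong chromatic number of a graph $G$, and let $b(G)$ be the largest order of a complete bipartite subgraph of $G$. For every $c>0$, we show that there is $\varepsilon>0$ such that every sufficiently large graph $G$ with maximum degree $\Delta\ge c|G|$ satisfies
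\[
b(G)\le\chi_s(G)\le\max\bigl\{b(G),\lceil(2-\varepsilon)\Delta\rceil\bigr\}.
\]
Hence $\chi_s(G)\le2\Delta$, with equality exactly when $G$ contains $K_{\Delta,\Delta}$. This confirms the strong colouring conjecture for large dense graphs, and sharpens an asymptotic theorem of Lo and Sanhueza-Matamala.
\end{abstract}

\section{Introduction}
Let $G$ be a graph with $|G|$ vertices and maximum degree $\Delta(G)$. Given a positive integer $n$, add fewer than $n$ isolated vertices to make the order divisible by $n$. We call $G$ \emph{strongly $n$-colourable} if, for every partition of the resulting vertex set into parts of size $n$, some proper $n$-colouring uses each colour once on each part. The least such $n$ is the \emph{strong chromatic number} $\chi_s(G)$.

Let $b(G)$ be the largest order of a complete bipartite subgraph of $G$ with nonempty sides. The subgraph need not be induced, and $b(G)=0$ if $G$ has no edges. Clearly $b(G)\le2\Delta(G)$.

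The strong chromatic number was introduced by Alon~\cite{Alon88} and Fellows~\cite{Fellows}. The main problem about it is the following folklore conjecture, stated explicitly by Aharoni, Berger and Ziv.

\begin{conjecture}[Strong Colouring Conjecture, \cite{ABZ}]\label{conj}
Every graph $G$ with at least one edge satisfies $\chi_s(G)\le2\Delta(G)$.
\end{conjecture}

Alon~\cite{Alon92} proved that $\chi_s(G)=O(\Delta(G))$. Haxell obtained the bound $3\Delta(G)-1$ in~\cite{Haxell04}, and $(11/4+o(1))\Delta(G)$ in~\cite{Haxell08}. Aharoni, Berger and Ziv~\cite{ABZ} proved a fractional version of the conjecture.

For dense graphs more is known. Axenovich and Martin~\cite{AM}, and independently Johansson, Johansson and Markstr\"om~\cite{JJM}, proved Conjecture~\ref{conj} when $\Delta(G)\ge|G|/6$, which is the case of at most three parts. For any bounded number of parts, Lo and Sanhueza-Matamala proved it asymptotically.

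\begin{theorem}[Lo--Sanhueza-Matamala, \cite{LSM}]
For all $c,\varepsilon>0$, every sufficiently large graph $G$ with $\Delta(G)\ge c|G|$ satisfies $\chi_s(G)\le(2+\varepsilon)\Delta(G)$.
\end{theorem}

We remove the error term, and show that even below $2\Delta(G)$ complete bipartite subgraphs are the only obstruction.

\begin{theorem}\label{thm:main}
For every $c>0$ there exist $\varepsilon>0$ and $n_0$ such that every graph $G$ with $|G|\ge n_0$ and $\Delta(G)\ge c|G|$ satisfies
\[
b(G)\le\chi_s(G)\le\max\bigl\{b(G),\lceil(2-\varepsilon)\Delta(G)\rceil\bigr\}.
\]
\end{theorem}

The lower bound holds for every graph. Indeed, if $n<b(G)$, then $G$ has a complete bipartite subgraph on $n+1$ vertices. When its two sides are put into two different parts, its vertices need $n+1$ colours. Thus Theorem~\ref{thm:main} determines $\chi_s(G)$ whenever $b(G)\ge(2-\varepsilon)\Delta(G)$.

\begin{corollary}\label{cor:conj}
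For every $c>0$, Conjecture~\ref{conj} holds for all sufficiently large graphs $G$ with $\Delta=\Delta(G)\ge c|G|$. Among these graphs, $\chi_s(G)=2\Delta$ if and only if $G$ contains $K_{\Delta,\Delta}$.
\end{corollary}

Our argument needs a bounded number of parts, and it does not settle the conjecture for sparse graphs.

We derive Theorem~\ref{thm:main} from a result on hypergraph matchings. A \emph{$(k,n)$-graph} is a graph with a fixed partition into independent sets $V_1,\ldots,V_k$ of size $n$, called \emph{parts}. A \emph{transversal} of a family of disjoint sets consists of one vertex from each of them. For a $(k,n)$-graph $G$, let $H(G)$ be the $k$-uniform hypergraph whose edges are the independent transversals of the parts.

\begin{theorem}\label{thm:partite}
For every $k\ge1$ there exist $\varepsilon>0$ and $n_0$ with the following property. If $n\ge n_0$ and $G$ is a $(k,n)$-graph with $\Delta(G)\le(1/2+\varepsilon)n$ and $b(G)\le n$, then $H(G)$ has a perfect matching.
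\end{theorem}

Taking complements between the parts, we see that for large $n$ every $(k,n)$-graph with minimum degree at least $(k-3/2)n$ has a $K_k$-factor. The example above shows that this degree bound is best possible for $k\ge2$.

\medskip
\noindent\textbf{Proof strategy.}
We adapt the method that Guo, Kan, Lu and Yuan~\cite{GKLY} used for Ore-degree conditions. There, a hypergraph without an almost perfect matching has an approximate fractional cover. Along a sequence of counterexamples, the degree condition forces equality in a sharp inequality for the weights, and the equality case reveals the extremal structure.

Their inequality is a tail bound for independent random variables. We use instead the exchange inequality behind the weighted theorem of Aharoni, Berger and Ziv~\cite{ABZ} (see also~\cite{GHH}). We show that equality produces a copy of $K_{m,m}$ between two parts, with $m=(1/2-o(1))n$ (Section~\ref{sec:almost}). This step uses Haxell's alternating sequences~\cite{Haxell01} and the induced matching configurations of Haxell and Szab\'o~\cite{HS}. For the unweighted problem, unions of complete bipartite graphs arise in a similar way in~\cite{AHHS,HS,HW}. Absorption~\cite{LM,RRS}, which was also used in~\cite{LSM}, then gives a perfect matching in the non-extremal case (Sections~\ref{sec:absorb} and~\ref{sec:nonextremal}).

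In the extremal case we set aside an almost complete bipartite subgraph, merge what remains of its two parts, and repeat until a non-extremal graph is left. Using $b(G)\le n$, we find a small matching that covers all exceptional vertices and makes the resulting vertex classes equal in size. The non-extremal result then applies (Section~\ref{sec:extremal}).

\smallskip
Throughout, $[k]=\{1,\ldots,k\}$ and $V_J=\bigcup_{i\in J}V_i$. We write $N(X)$ for the set of vertices with a neighbour in $X$, and $e(X,Y)=\sum_{y\in Y}|N(y)\cap X|$. For functions $w,p$ on the vertices, $w(X)=\sum_{v\in X}w(v)$ and $w\cdot p=\sum_vw(v)p(v)$. The set of vertices covered by a matching $M$ is $V(M)$.

\section{Preliminaries}
The first result we quote is the fractional version of Conjecture~\ref{conj}.

\begin{theorem}[Aharoni--Berger--Ziv, \cite{ABZ}]\label{thm:abz}
If $G$ is a $(k,n)$-graph with $n\ge2\Delta(G)$, then there is a random independent transversal of $G$ that contains each vertex with probability $1/n$.
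\end{theorem}

The next two lemmas provide approximate fractional covers and allow us to make them exact.

\begin{lemma}[{Cao--Liu--Zhang, \cite[Lemma 3.2]{CLZ}}]\label{lem:clz}
Let $k\ge2$, $0\le x<1/k$ and $\rho>0$, and let $m$ be sufficiently large. Suppose that $H$ is a $k$-uniform hypergraph on $m$ vertices with matching number at most $xm$. Then some $w:V(H)\to[0,1]$ has total weight at most $(x+\rho)m$ and satisfies $w(S)<1$ for at most $\rho m^k$ edges $S$.
\end{lemma}

\begin{lemma}[Removal lemma, \cite{EFR}]\label{lem:removal}
For all $k\ge2$ and $\rho>0$ there is $\beta>0$ such that every $m$-vertex graph with at most $\beta m^k$ copies of $K_k$ can be made $K_k$-free by deleting at most $\rho m^2$ edges.
\end{lemma}

In the extremal case we use the theorems of Hall and K\H{o}nig on bipartite graphs, and the following case of Rado's theorem.

\begin{theorem}[Rado, \cite{Rado}]\label{thm:rado}
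Let $E_1,\ldots,E_m$ be sets of edges of a graph. Suppose that $\bigcup_{i\in I}E_i$ contains a forest with $|I|$ edges for every $I\subseteq[m]$. Then there are distinct edges $f_i\in E_i$, $i\in[m]$, that form a forest.
\end{theorem}

\section{Almost perfect matchings}\label{sec:almost}

\begin{definition}
A $(k,n)$-graph is \emph{$\eta$-extremal} if there are $i\ne j$ and sets $A\subseteq V_i$, $A'\subseteq V_j$ of size at least $(1/2-\eta)n$ with at most $\eta n^2$ non-adjacent pairs between them.
\end{definition}

A \emph{profile} of a $(k,n)$-graph $G$ is a function $p:V(G)\to[0,1]$ with $p(V_i)=1$ for all $i$. Put $\dev(p)=\sum_v|p(v)-1/n|$. We call $p$ \emph{realizable} if some random independent transversal contains each vertex $v$ with probability $p(v)$. The main step is the following stability version of Theorem~\ref{thm:abz}.

\begin{theorem}\label{thm:stable}
For all $k\ge1$ and $\eta>0$ there is $\varepsilon>0$ such that the following holds for large $n$. If a $(k,n)$-graph $G$ is not $\eta$-extremal and $\Delta(G)\le(1/2+\varepsilon)n$, then every profile $p$ with $\dev(p)\le\varepsilon$ is realizable.
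\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence of $(k,n)$-graphs $G$, none of them $\eta$-extremal, with $n\to\infty$ and $\Delta(G)\le(1/2+o(1))n$, each having a non-realizable profile $p$ with $\dev(p)=o(1)$. We suppress the index of the sequence and assume that it is large.

Enlarge each part by $o(n)$ isolated vertices so that Theorem~\ref{thm:abz} applies. The random transversal avoids the new vertices with probability $1-o(1)$. Conditioning on this event gives a realizable profile $p_0$ of $G$ with $\dev(p_0)=o(1)$.

The realizable profiles form a polytope. Let $q$ be its last point on the segment from $p_0$ to $p$, so that $\dev(q)=o(1)$. One of the inequalities defining the polytope is tight at $q$ and fails at $p$. Hence there is $w:V(G)\to\mathbb R$ with $w\cdot q=\omega<w\cdot p$, where $\omega$ is the maximum weight of an independent transversal. Let $T$ be a random independent transversal realizing $q$. Then $w(T)=\omega$ with probability one, and uniformly over all vertex sets $X$,
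\begin{equation}\label{eq:uniform}
\E|T\cap X|=|X|/n+o(1).
\end{equation}

Call a vertex \emph{heavy} if it has maximum weight in its part. Let $U_i$ be the set of heavy vertices in $V_i$, and let $U_J=\bigcup_{i\in J}U_i$. A \emph{heavy transversal on $J$} is an independent transversal of $(U_i)_{i\in J}$. There is none on $[k]$, since it would have weight at least $w\cdot p$. Fix a minimal set $I\subseteq[k]$ on which there is no heavy transversal.

\claim{1}{Let $Y$ be an independent set of heavy vertices in distinct parts, and let $X$ be disjoint from $Y$. Suppose that every heavy vertex in a part meeting $Y$ has a neighbour in $D=X\cup Y$. Then $e(D,S)\ge|Y|$ for every independent transversal $S$ of weight $\omega$. If equality holds, then each vertex of $S\cap N(X)$ is heavy, lies in a part meeting $Y$, and has exactly one neighbour in $D$.}
Start with $S$. As long as some $y\in Y$ is neither in the current transversal nor adjacent to it, substitute $y$ for the vertex in its part. The weight can neither decrease nor exceed $\omega$, so each vertex removed is heavy. The process ends with a transversal $Y_1\cup S_2$, where $Y_1\subseteq Y$ and $S_2\subseteq S\setminus Y$.

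The set $S_1=S\setminus S_2$ consists of $|Y_1|$ heavy vertices in parts meeting $Y$, so $e(D,S_1)\ge|Y_1|$. Since $Y$ is independent, each vertex of $Y\setminus Y_1$ has a neighbour in $S_2$. Therefore
\[
e(D,S)=e(D,S_1)+e(Y,S_2)+e(X,S_2)\ge|Y|+e(X,S_2).
\]
If $e(D,S)=|Y|$, then $S\cap N(X)\subseteq S_1$ and each vertex of $S_1$ has exactly one neighbour in $D$.
\claimqed

When $|X|\le|Y|$ in Claim 1, taking expectations and using \eqref{eq:uniform} gives
\begin{equation}\label{eq:tight}
|Y|\le\E\,e(D,T)=\frac1n\sum_{d\in D}|N(d)|+o(1)\le\frac{|X|+|Y|}2+o(1).
\end{equation}
This forces $|X|=|Y|$. It also shows that $e(D,T)=|Y|$ with probability $1-o(1)$, and that every vertex of $D$ has degree $(1/2+o(1))n$.

A \emph{configuration} is a pair $(J,D)$ with $\varnothing\ne J\subseteq I$ and $D\subseteq U_J$ such that
\begin{itemize}
\item $G[D]$ is a perfect matching with $|J|-1$ edges;
\item replacing each vertex by the index of its part turns these edges into a spanning tree of $J$;
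\item some heavy transversal on $I\setminus J$ avoids $N(D)$.
\end{itemize}
It is \emph{dominating} if $U_J\subseteq N(D)$. For $r\in J$, let $D^{(r)}$ contain from each edge of $G[D]$ the end that is farther from $r$ in the tree. This is a heavy transversal on $J\setminus\{r\}$. By the minimality of $I$, the pair $(\{r\},\varnothing)$ is a configuration for every $r\in I$.

\claim{2}{If $(J,D)$ is a configuration and $x\in U_J\setminus N(D)$, then there is a dominating configuration $(J',D')$ with $J\subsetneq J'$ and $x\in D'$.}
Consider sequences $(M;x_1,\ldots,x_t)$, where $M$ is a heavy transversal on $I\setminus J$ avoiding $N(D)$, the vertices $x_l$ are heavy, and $x_1=x$. Put $Y_l=N(x_l)\cap M$ and $Y_{<l}=Y_1\cup\cdots\cup Y_{l-1}$. We require that $Y_1,\ldots,Y_{t-1}$ are nonempty and that, for every $l$,
\begin{itemize}
\item $x_l$ lies in $V_J$ or in a part meeting $Y_{<l}$;
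\item $x_l$ has no neighbour in $D\cup\{x_1,\ldots,x_{l-1}\}\cup Y_{<l}$.
\end{itemize}
Such a sequence exists with $t=1$. The sets $Y_l$ are disjoint, so $t\le k$. Choose the sequence so that $(|Y_1|,\ldots,|Y_t|,\infty)$ is lexicographically smallest.

Suppose that $Y_t=\varnothing$. If $x_t\in V_r$ with $r\in J$, then $\{x_t\}\cup D^{(r)}\cup M$ is a heavy transversal on $I$, which is impossible. So $x_t$ shares its part with some $y\in Y_l$, where $l<t$. Replace $y$ by $x_t$ in $M$ and keep only $x_1,\ldots,x_l$. This leaves $Y_1,\ldots,Y_{l-1}$ unchanged and shrinks $Y_l$, a contradiction. Hence $Y_t\ne\varnothing$.

Let $D'=D\cup\bigcup_{l\le t}(\{x_l\}\cup Y_l)$, and obtain $J'$ from $J$ by adding the indices of the parts that meet some $Y_l$. Then $U_{J'}\subseteq N(D')$, since any other vertex of $U_{J'}$ could be appended to the sequence. Fix $r\in J$, and put $Y=D^{(r)}\cup Y_1\cup\cdots\cup Y_t$ and $X=D'\setminus Y$. We have $|X|\le|J|-1+t\le|Y|$, so \eqref{eq:tight} shows that each $Y_l$ is a single vertex. Thus $G[D']$ is a perfect matching, and each new edge attaches one new index to the tree. Finally, $M\setminus Y$ is a heavy transversal on $I\setminus J'$ avoiding $N(D')$.
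\claimqed

Given a configuration $(J,D)$ and $d\in D$, let $d'$ be the neighbour of $d$ in $D$. Deleting the edge $dd'$ splits the tree into two components. Let $J_d$ be the one on the side of $d$, and put
\[
A_d=\{v\in U_{J_d}:N(v)\cap D=\{d'\}\}.
\]
Note that $d\in A_d$.

\claim{3}{If $(J,D)$ is dominating, then $|A_d|=(1/2+o(1))n$ and $|N(d')\setminus A_d|=o(n)$ for all $d\in D$. Moreover, with probability $1-o(1)$ some vertex of $T\cap V_J$ is not heavy.}
By \eqref{eq:tight}, $|N(d')|=(1/2+o(1))n$, and $e(D,T)=|J|-1$ with probability $1-o(1)$. Assume this equality. As $U_J\subseteq N(D)$, at most $|J|-1$ vertices of $T\cap V_J$ are heavy. For every $r\in J_{d'}$ we have $d'\notin D^{(r)}$. The equality case of Claim 1, applied with $Y=D^{(r)}$ for each such $r$, gives $T\cap N(d')\subseteq A_d$. Hence $\E|T\cap(N(d')\setminus A_d)|=o(1)$, and the claim follows from \eqref{eq:uniform}.
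\claimqed

\claim{4}{With probability $1-o(1)$, at most one vertex of $T\cap V_I$ is not heavy.}
By Claim 2, every vertex of $U_I$ belongs to a dominating configuration. By Claim 3, it therefore has $o(n)$ neighbours outside $U_I$. For each $r\in I$ fix a heavy transversal $M_r$ on $I\setminus\{r\}$. With probability $1-o(1)$, the set $T\setminus U_I$ avoids all the sets $N(M_r)$. Suppose that this happens, and that $T$ has non-heavy vertices in $V_r$ and $V_s$ for distinct $r,s\in I$. Substituting $M_r$ for $T\cap V_{I\setminus\{r\}}$ gives an independent transversal of weight greater than $\omega$, a contradiction.
\claimqed

Now fix a configuration $(J,D)$ with $|J|$ maximum. By Claim 2, $|J|\ge2$ and every configuration with index set $J$ is dominating.

\claim{5}{If $d\in D$ and $v\in A_d$, then $(J,(D\setminus\{d\})\cup\{v\})$ is a configuration. Every vertex of $A_d$ is adjacent to every vertex of $A_{d'}$.}
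The first two conditions for a configuration follow from the definition of $A_d$. By \eqref{eq:uniform}, $T$ avoids $N(v)$ with probability at least $1/2-o(1)$. By Claims 3 and 4, with probability $1-o(1)$ the set $T\cap V_{I\setminus J}$ is a heavy transversal avoiding $N(D)$. An outcome with both properties gives the third condition.

The new configuration is dominating. A vertex of $A_{d'}$ has no neighbour in $D\setminus\{d\}$, so it is adjacent to $v$.
\claimqed

Pass to a subsequence along which $J$ and the tree are fixed and all ratios $|A_d\cap V_i|/n$ converge. Let $P_d\ne\varnothing$ be the set of indices $i$ with positive limit. Then
\begin{equation}\label{eq:trees}
\text{for every choice of $i_d\in P_d$ $(d\in D)$, the pairs $i_di_{d'}$ form a spanning tree of $J$.}
\end{equation}
To see this, replace the vertices $d\in D$ one at a time by vertices of $A_d\cap V_{i_d}$. When we come to $d$, its current partner lies in $A_{d'}$ and so is adjacent to all of $A_d$. By Claims 3 and 5 for the current configuration, all but $o(n)$ vertices of $A_d$ can replace $d$.

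Suppose that $|P_d|+|P_{d'}|\ge3$ for every edge $dd'$. Let $f_1,\ldots,f_m$ be the edges of one of the trees in \eqref{eq:trees}, and for each $l$ let $f_l'\ne f_l$ be another permitted choice for the $l$th edge. Regard edges as vectors in $\mathbb F_2^J$. Spanning trees are then bases of the even-weight subspace. Since exchanging $f_l$ for $f_l'$ gives a basis,
\[
f_l'=f_l+\sum_{h\in R_l}f_h\qquad\text{for some nonempty }R_l\subseteq[m]\setminus\{l\}.
\]
The digraph with arcs $l\to h$ for $h\in R_l$ has a directed cycle, and a shortest one, $C$, has no chords. So each $f_h$ with $h\in C$ occurs exactly twice in $\sum_{l\in C}f'_l$, and this sum lies in the span of $\{f_h:h\notin C\}$. Choosing $f_l'$ for $l\in C$ and $f_l$ otherwise now contradicts \eqref{eq:trees}.

Hence $|P_d|=|P_{d'}|=1$ for some edge $dd'$. By Claims 3 and 5, $G$ is $\eta$-extremal, a contradiction.
\end{proof}

It follows that a non-extremal graph has no approximate fractional cover of small weight. The treatment of the set $Z$ below is taken from~\cite{GKLY}.

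\begin{lemma}\label{lem:cover}
For all $k\ge2$ and $\eta>0$ there is $\varepsilon>0$ such that for every $\tau>0$ there is $\beta>0$ with the following property for large $n$. Let $G$ be a $(k,n)$-graph that is not $\eta$-extremal and has $\Delta(G)\le(1/2+\varepsilon)n$. Let $p$ be a profile with $\dev(p)\le\varepsilon$ and $\max_vp(v)\le1/(\tau n)$. If $w:V(G)\to[0,1]$ and $w\cdot p\le1-\tau$, then at least $\beta n^k$ independent transversals $S$ satisfy $w(S)<1$.
\end{lemma}

\begin{proof}
Let $2\varepsilon$ be given by Theorem~\ref{thm:stable} for $k$ and $\eta/2$. Put $m=\lceil2k/\tau\rceil$ and $\rho=\min\{\eta/2,\varepsilon\tau^2/5\}$. Round $w$ up to multiples of $1/m$, obtaining $w'$ with $w'\cdot p\le1-\tau/2$.

Suppose that the conclusion fails. For each tuple $(a_1,\ldots,a_k)$ of nonnegative multiples of $1/m$ with sum below $1$, apply Lemma~\ref{lem:removal} to the graph of non-edges between the sets $\{v\in V_i:w'(v)=a_i\}$. If $\beta$ is small enough, this gives a graph $F$ of at most $\rho n^2$ pairs, each meeting two parts, such that every independent transversal $S$ with $w'(S)<1$ contains an edge of $F$.

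Let $Z$ be the set of vertices of degree greater than $\varepsilon n$ in $F$. Then $p(Z)\le2\rho/(\varepsilon\tau)<\tau/2$. Raise $w'$ to $1$ on $Z$, obtaining $w''$ with $w''\cdot p<1$. Let $G'$ be $G$ together with the edges of $F-Z$. Every independent transversal $S$ of $G'$ has $w''(S)\ge1$, so $p$ is not realizable in $G'$. But $G'$ is not $(\eta/2)$-extremal and $\Delta(G')\le(1/2+2\varepsilon)n$. This contradicts Theorem~\ref{thm:stable}.
\end{proof}

\begin{corollary}\label{cor:almost}
For all $k\ge1$ and $\eta,\gamma\in(0,1)$ there are $\varepsilon,\beta>0$ such that the following holds for each $\tau\in(0,1)$ and large $n$. Let $G$ be a $(k,n)$-graph that is not $\eta$-extremal and has $\Delta(G)\le(1/2+\varepsilon)n$.
\begin{itemize}
\item[(i)] If $B\subseteq V(G)$, $|B|\le(1+\varepsilon)n$ and $|V_i\setminus B|\ge\gamma n$ for all $i$, then at least $\beta n^k$ independent transversals avoid $B$.
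\item[(ii)] $H(G)$ has a matching of size at least $(1-\tau)n$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $k\ge2$. Let $\varepsilon_0\le1$ be given by Lemma~\ref{lem:cover}, and put $\varepsilon=\varepsilon_0/(4k)$.

For (i), give each vertex mass $(1-2\varepsilon)/n$, and spread a further mass $2\varepsilon$ evenly over each $V_i\setminus B$. The resulting profile has $\dev(p)\le\varepsilon_0$, $\max_vp(v)\le1/(\gamma n)$ and $p(B)\le1-\varepsilon$. Apply Lemma~\ref{lem:cover} to the indicator function of $B$, with $\min\{\gamma,\varepsilon\}$ in place of $\tau$.

For (ii), let $\beta'$ be given by Lemma~\ref{lem:cover} for $\tau/2$, and choose $\rho>0$ with $k\rho\le\tau/2$ and $\rho k^k<\beta'$. If (ii) fails, Lemma~\ref{lem:clz} gives $w$ of total weight at most $(1-\tau/2)n$ such that fewer than $\beta'n^k$ independent transversals have weight below $1$. This contradicts Lemma~\ref{lem:cover} with $p\equiv1/n$.
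\end{proof}

\section{An absorbing lemma}\label{sec:absorb}
Fix $\eta\in(0,1/2)$. Two vertices in the same part of a $(k,n)$-graph are \emph{linked} if every other part contains at least $\eta n/4$ vertices adjacent to neither of them.

\begin{lemma}\label{lem:linked}
Let $G$ be a $(k,n)$-graph that is not $\eta$-extremal and has $\Delta(G)\le(1/2+\eta/8)n$, and let $u\in V_i$. Then fewer than $(1/2-\eta)n$ vertices of $V_i$ are not linked to $u$. If $|N(u)|\le(1/2-3\eta/8)n$, there are no such vertices.
\end{lemma}

\begin{proof}
Let $A$ be the set of these vertices. If $v\in A$, then $|V_j\setminus(N(u)\cup N(v))|<\eta n/4$ for some $j\ne i$, and so $|N(u)\cap V_j|>(1/2-3\eta/8)n$. This proves the second assertion. By the degree bound, it also shows that $j$ is the same for all $v\in A$. The set $A'=V_j\setminus N(u)$ has size at least $(1/2-\eta)n$, and each $v\in A$ has fewer than $\eta n/4$ non-neighbours in it. As $G$ is not $\eta$-extremal, $|A|<(1/2-\eta)n$.
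\end{proof}

\begin{lemma}\label{lem:absorb}
For all $k\ge2$ and $\eta\in(0,1/2)$ there is $\varepsilon>0$ such that for every $\mu>0$ there is $\tau>0$ with the following property for large $n$. Let $G$ be a $(k,n)$-graph that is not $\eta$-extremal and has $\Delta(G)\le(1/2+\varepsilon)n$. Then $H(G)$ has a matching $M$ with $|M|\le\mu n$ such that $V(M)\cup R$ spans a perfect matching whenever $R\subseteq V(G)\setminus V(M)$ and $|R\cap V_1|=\cdots=|R\cap V_k|\le\tau n$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\le\eta/8$ and $\beta$ so that Corollary~\ref{cor:almost}(i) holds with $2\varepsilon$ and $\beta$, for $\gamma=\eta/4$ and for both $k-1$ and $k$ parts.

Let $S=\{s_1,\ldots,s_k\}$ be any transversal, with $s_i\in V_i$. We make the following choices, always avoiding $S$ and the vertices already chosen.
\begin{itemize}
\item Choose an independent transversal $\{t_1,\ldots,t_k\}$ with $t_i\in V_i$. There are at least $\beta n^k/2$ choices.
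\item For each $i$, choose $z_i\in V_i$ linked to both $s_i$ and $t_i$. By Lemma~\ref{lem:linked} there are at least $\eta n$ choices.
\item For each $i$, choose independent transversals $X_i$ and $Y_i$ of $G-V_i$, avoiding $N(\{s_i,z_i\})$ and $N(\{z_i,t_i\})$ respectively. There are at least $\beta n^{k-1}/2$ choices for each.
\end{itemize}
Call the $2k$-tuple $(X_i\cup\{z_i\},Y_i\cup\{t_i\})_{i\in[k]}$ an \emph{absorber} for $S$. It is a matching in $H(G)$. Its vertices together with $S$ are partitioned by the edges $X_i\cup\{s_i\}$, $Y_i\cup\{z_i\}$ and $\{t_1,\ldots,t_k\}$. Among all $n^{2k^2}$ tuples of $2k$ transversals, a proportion of at least $\alpha=(\beta/2)^{2k+1}\eta^k$ are absorbers for $S$.

Let $\lambda=\min\{\mu/(2k),\alpha/(100k^3)\}$, and choose $m=\lfloor\lambda n\rfloor$ tuples independently and uniformly. By Chernoff's inequality, with probability $1-o(1)$ every $S$ has at least $\alpha m/2$ absorbers among them. The expected number of intersecting pairs of tuples is at most $2k^3m^2/n\le\alpha m/50$. By Markov's inequality, some outcome has the first property and at most $\alpha m/8$ intersecting pairs.

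Discard the tuples in intersecting pairs, and those that are not matchings in $H(G)$. The rest form a matching $M$ with $|M|\le\mu n$, and each $S$ keeps at least $\alpha m/4$ absorbers. Put $\tau=\alpha\lambda/5$. Given $R$, split it into transversals and use a different absorber for each.
\end{proof}

\section{Non-extremal case}\label{sec:nonextremal}

\begin{lemma}\label{lem:nonextremal}
For all $k\ge1$ and $\eta\in(0,1/2)$ there is $\varepsilon>0$ such that the following holds for large $n$. If a $(k,n)$-graph $G$ is not $\eta$-extremal and $\Delta(G)\le(1/2+\varepsilon)n$, then $H(G)$ has a perfect matching.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$. Let $\varepsilon_1\le\eta$ be given by Corollary~\ref{cor:almost} for $k$, $\eta/2$ and $\gamma=1/2$. Put $\mu=\varepsilon_1/4$, and let $\varepsilon\le\varepsilon_1/4$ be small enough for Lemma~\ref{lem:absorb}. That lemma gives $\tau$ and $M$.

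The graph $G'=G-V(M)$ is a $(k,n')$-graph with $n'\ge(1-\mu)n$. It is not $(\eta/2)$-extremal, and $\Delta(G')\le(1/2+\varepsilon_1)n'$. By Corollary~\ref{cor:almost}(ii), some matching of $H(G')$ leaves at most $\tau n$ vertices uncovered in each part. These vertices and $V(M)$ span a perfect matching.
\end{proof}

\section{Extremal case}\label{sec:extremal}
We now drop the assumption of non-extremality. It is convenient to work with sequences again.

\begin{lemma}\label{lem:extremal}
Fix $k$. For $j\ge1$ let $G_j$ be a $(k,n_j)$-graph, where $n_j\to\infty$, $\Delta(G_j)\le(1/2+o(1))n_j$ and $b(G_j)\le n_j$. Then $H(G_j)$ has a perfect matching for some $j$.
\end{lemma}

\begin{proof}
We omit the index $j$, take it to be large, and pass to subsequences freely. A \emph{near-biclique} is a union of two disjoint sets $A,A'$ of size $(1/2+o(1))n$, its \emph{sides}, with $o(n^2)$ non-adjacent pairs between them. We always write $A'$ for the side opposite to $A$. By the degree bound, only $o(n^2)$ edges meet $A\cup A'$ without joining $A$ to $A'$.

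\smallskip\noindent
\emph{Step 1. Clusters and classes.}
We partition $[k]$ into \emph{clusters}. For each cluster $Q$, we partition $V_Q$ into $|Q|-1$ near-bicliques, the \emph{inner classes} of $Q$, and a \emph{residue} $W_Q$. Thus $|W_Q|=(1+o(1))n$. We maintain the following property.
\begin{itemize}
\item[(T)] For each inner class of $Q$, pick any vertex from each side and join the indices of their parts. The result is a spanning tree of $Q$.
\end{itemize}
Initially the clusters are singletons. Suppose that along some subsequence there is a near-biclique with $A\subseteq W_Q$ and $A'\subseteq W_{Q'}$, where $Q\ne Q'$. Then pass to that subsequence, merge $Q$ and $Q'$, and make $A\cup A'$ a new inner class. This preserves (T), and it can happen at most $k-1$ times.

At the end there is a constant $\eta\in(0,1/2)$ such that any two sets of size at least $(1/2-2\eta)n$ in different residues have more than $2\eta n^2$ non-adjacent pairs between them. Otherwise a further merge would be possible along a subsequence. A \emph{reduced graph} is obtained by taking the same number $m=(1-o(1))n$ of vertices from each residue as its parts, and keeping the edges between different residues. A reduced graph has maximum degree at most $(1/2+o(1))m$ and is not $\eta$-extremal. The same holds after deleting some of its parts.

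Next consider the residues in turn. If $W_Q$ is a near-biclique along some subsequence, pass to that subsequence, fix the sides, and call $W_Q$ \emph{closed}. Otherwise call it \emph{open}. If an open residue is split into two sets of size $\Omega(n)$, then there are $\Omega(n^2)$ non-adjacent pairs between them. Indeed, if there were $o(n^2)$ along a subsequence, then both sets would have size at most $(1/2+o(1))n$, and they would form a near-biclique.

The \emph{classes} of $Q$ are its inner classes and its residue, so there are $|Q|$ of them. From now on, the only near-bicliques considered are inner classes and closed residues.

\smallskip\noindent
\emph{Step 2. Typical and exceptional vertices.}
We may assume that $|C\cap V_i|/n$ converges whenever $C$ is a side or an open residue. If the limit is positive, call $C\cap V_i$ a \emph{piece}. Since parts are independent, opposite sides have no pieces in a common part. All but $o(n)$ vertices $v$ lie in a piece and satisfy the following, with uniform error terms.
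\begin{itemize}
\item If $v$ lies in a side $A$, then it has $o(n)$ neighbours outside $A'$.
\item If $v$ lies in an open residue, then it has $o(n)$ neighbours in near-bicliques.
\end{itemize}
Call these vertices \emph{typical} and the others \emph{exceptional}. Remove the exceptional vertices from the pieces, and fix $\zeta\in(0,1/100)$ such that every piece has at least $10\zeta n$ vertices.

An exceptional vertex $v\in V_Q$ is \emph{attached} to a side $A\subseteq V_Q$ if it has fewer than $\zeta n$ non-neighbours in $A'$. It then has at most $(\zeta+o(1))n$ neighbours outside $A'$, so it is attached to only one side. The other exceptional vertices are \emph{free}.

For a side $A$, let $\hat A$ consist of its typical vertices and the vertices attached to it. For a class $K$ of $Q$, let $\hat K$ consist of its typical vertices, the vertices attached to its sides (if it has sides), and, when $K=W_Q$, all free vertices of $V_Q$. These sets $\hat K$ partition $V_Q$. So the numbers
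\[
a_K=|\hat K|-n=o(n)
\]
sum to zero over the classes of each cluster.

The \emph{vector} of a matching $M$ in $H(G)$ has coordinates $|V(M)\cap\hat K|-|M|$, one for each class $K$. It is additive over disjoint matchings. Let $\mathbf e_K$ denote the unit vectors. Our aim is a matching of size $o(n)$ with vector $(a_K)$ that covers all exceptional vertices. Below, $Z$ is any vertex set whose size is bounded by a fixed function that is $o(n)$.

\smallskip\noindent
\emph{Step 3. Building transversals from trees.}
For a class $K$ of $Q$, a \emph{$K$-edge} is a pair of pieces of $K$, taken from opposite sides if $K$ is a near-biclique. We view it as an edge joining the indices of their parts. For a class $L$ of $Q$, a \emph{tree omitting $L$} is a spanning tree of $Q$ consisting of one $K$-edge for each class $K\ne L$ of $Q$. By (T), any choice of edges for the inner classes is a tree omitting $W_Q$.

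\claim{6}{For every class $L$ there is a tree omitting $L$.}
Let $\mathcal S$ be a nonempty set of classes of $Q$ with $L\notin\mathcal S$. Let $P(\mathcal S)$ be the set of indices of the parts containing their pieces. Counting vertices gives $|P(\mathcal S)|\ge|\mathcal S|$. If equality held, these classes would fill $V_{P(\mathcal S)}$ up to $o(n)$ vertices, and no other class would have a piece there. Then $P(\mathcal S)\ne Q$ and no edge of any class would leave $P(\mathcal S)$, contrary to (T). Hence $|P(\mathcal S)|>|\mathcal S|$.

The edges of a single class $K$ form a connected graph on $P(\{K\})$. Consider the graph formed by all edges of the classes in $\mathcal S$, and apply the last inequality to the classes in each of its components. This shows that it contains a forest with $|\mathcal S|$ edges. Now apply Theorem~\ref{thm:rado}.
\claimqed

Let $\Gamma$ be a spanning forest of $Q$ whose edges belong to distinct classes. Let $S_0\subseteq V_Q$ be an independent set with exactly one vertex in $V_P$ for each component $P$ of $\Gamma$. Suppose that every piece used by $\Gamma$ has at least $\zeta n/(3k)$ vertices outside $B\cup N(S_0)$, where $B$ is some forbidden set. Root each component at the part meeting $S_0$. For each edge of $\Gamma$, choose a vertex outside $B\cup N(S_0)$ from the piece farther from the root.

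If an open residue is used, make its choice first. Each later choice is made in a near-biclique, where the earlier choices have only $o(n)$ neighbours. So we can obtain an independent transversal of $G[V_Q]$ containing $S_0$. We call this \emph{filling $\Gamma$ from $S_0$}, and take $B=Z$ unless stated otherwise.

Fix a reduced graph $R$ consisting of typical vertices, with parts of size $m$.

\claim{7}{Let $S$ be an independent transversal of $G[V_Q]$. Suppose that either \textup{(a)} $|N(S)\setminus V_Q|\le(1/2+3\zeta)n$, or \textup{(b)} $S$ consists of two vertices of an open residue that are linked in $R$, together with typical vertices of near-bicliques. Then $S$ extends to an edge of $H(G)$ by adding one typical vertex outside $Z$ from each class of each other cluster.}
Suppose that we have extended $S$ to some clusters. Let $B$ be the set of vertices in the remaining clusters that lie in $Z$ or are adjacent to a chosen vertex. We can finish if
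\begin{itemize}
\item[($*$)] $|B|\le(1+o(1))n$, and $B$ misses at least $\eta m/5$ vertices of each remaining part of $R$ and at least $\zeta n$ typical vertices of each remaining side.
\end{itemize}
Indeed, Corollary~\ref{cor:almost}(i) gives an independent transversal of the remaining parts of $R$ that avoids $B$. In each side of each remaining inner class, pick a piece with at least $\zeta n/k$ vertices outside $B$. By (T), these pieces form a tree in each remaining cluster. Fill these trees in turn from the chosen residue vertices, avoiding $B$ and the $o(n)$ neighbours that the new vertices in other clusters have in the pieces used.

In case (b), ($*$) holds at the start. In case (a), we start with $|B|\le(1/2+4\zeta)n$. So ($*$) holds unless some side $A$, of a class $L$ in a cluster $Q'\ne Q$, has fewer than $\zeta n$ typical vertices outside $B$. Then $|B\setminus A|\le6\zeta n$. Fill a tree omitting $L$ from a typical vertex of $A'\setminus B$, avoiding $B$. This extends $S$ to $Q'$, using at most one vertex of an open residue. The new set $B$ has at most $(1/2+7\zeta)n$ vertices, of which at most $7\zeta n$ lie in near-bicliques. Hence ($*$) now holds.
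\claimqed

\noindent
\emph{Step 4. Balancing the classes.}
A free vertex $v\in V_Q$ has at least $\zeta n$ non-neighbours in each side contained in $V_Q$. So for each near-biclique $K$ of $Q$ we can fix a $K$-edge $g_K(v)$ both of whose pieces contain at least $\zeta n/(2k)$ non-neighbours of $v$.

\claim{8}{Every exceptional vertex $v$ lies in an edge of $H(G)$ with vector zero whose other vertices are typical and outside $Z$.}
Let $v\in V_Q$. If $v$ is attached to a side of $L$, fill a tree omitting $L$ from $\{v\}$. If $v$ is free, fill from $\{v\}$ the tree formed by the edges $g_K(v)$ of the inner classes. In both cases we get one vertex from each set $\hat K\subseteq V_Q$, and Claim 7(a) applies.
\claimqed

A \emph{token} of a near-biclique $K=A\cup A'$ is either a non-adjacent pair $\{u,v\}$ with $u\in\hat A$ and $v\in\hat A'$, or a set consisting of one free vertex of $\hat K$. The only token of an open residue is the empty set, which may be used repeatedly.

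If $a_K>0$, then $K$ has $a_K$ pairwise disjoint tokens. To check this for a near-biclique, put $t=|\hat A|+|\hat A'|-n=o(n)$. There are $a_K-t$ free vertices in $\hat K$, so it suffices to find $t$ disjoint non-adjacent pairs. If they do not exist, then by K\H{o}nig's theorem fewer than $t$ vertices meet all non-adjacent pairs between $\hat A$ and $\hat A'$. Deleting these vertices leaves a complete bipartite graph with nonempty sides and more than $n$ vertices, contrary to $b(G)\le n$.

\claim{9}{Let $K\ne L$ be classes of a cluster $Q$, and let $X$ be a token of $K$. There is a matching of size at most $k$ with vector $\mathbf e_K-\mathbf e_L$ whose vertices outside $X$ are typical and avoid $Z$.}
Let $\Gamma$ be a tree omitting $L$, and let $\Gamma-K$ be the forest obtained by deleting its $K$-edge. Suppose that $S_0\subseteq\hat K$ is a non-adjacent pair with one vertex in each of the two components. If $\Gamma-K$ can be filled from $S_0$ and Claim 7 applies, then we obtain an edge with vector $\mathbf e_K-\mathbf e_L$. We call this a \emph{move}. The move is always possible when $K$ is a near-biclique and $S_0$ has no free vertex, since then $S_0$ has at most $(2\zeta+o(1))n$ neighbours outside $K$.

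\smallskip\noindent
\emph{Case 1. $K$ is an open residue.}
The components of $\Gamma-K$ split $K\cap V(R)$ into sets $C,C'$ of size $\Omega(n)$, say with $|C'|\ge m/2$. As $K$ is open, some $z\in C\setminus Z$ has $\Omega(n)$ non-neighbours in $C'$. We apply Lemma~\ref{lem:linked} to $R$. If $z$ has more than $\eta m/2$ neighbours in $C'$, then its degree in $R$ is at most $(1/2-3\eta/8)m$, so it is linked to all of $C'$. Otherwise at least
\[
|C'|-(1/2-\eta)m-\eta m/2\ge\eta m/2
\]
vertices of $C'$ are linked to $z$ and not adjacent to it. Either way, $z$ has a linked non-neighbour $z'\in C'\setminus Z$. Make the move with $\{z,z'\}$, using Claim 7(b).

\smallskip\noindent
\emph{Case 2. $X=\{u,v\}$ with $u\in\hat A$ and $v\in\hat A'$.}
Let the $K$-edge of $\Gamma$ consist of the pieces $C\subseteq A$ and $C'\subseteq A'$. If $u$ lies in the component of $C'$, make the move with $u$ and a non-neighbour of $u$ in $C\setminus Z$. This exists because $u$ has at most $(\zeta+o(1))n$ neighbours outside $A'$. If $v$ lies in the component of $C$, argue symmetrically. Otherwise $u$ and $v$ lie in different components, and we make the move with $\{u,v\}$.

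\smallskip\noindent
\emph{Case 3. $X=\{v\}$ with $v$ free.}
Here $K=W_Q$ is closed, so all classes of $Q$ are near-bicliques. We modify $\Gamma$ until all its edges are among the edges $g_F(v)$. At each stage, $\Gamma$ omits some class $L'$, and we hold a matching of typical vertices with vector $\mathbf e_{L'}-\mathbf e_L$. Initially $L'=L$ and the matching is empty. Each new edge is chosen to avoid $Z$ and the earlier edges.

Let $F$ be a class whose edge in $\Gamma$ is not $g_F(v)$. If $g_F(v)$ joins the two components of $\Gamma-F$, substitute it for that edge. Otherwise $g_F(v)$ lies within one component, while the present $F$-edge meets the other. Then some side of $F$ has pieces in both components. A move with two non-adjacent vertices from these pieces has vector $\mathbf e_F-\mathbf e_{L'}$, and we add its edge to our matching. By (T), adding $g_F(v)$ and $g_{L'}(v)$ to $\Gamma-F$ gives a connected graph. So $\Gamma-F$ together with $g_{L'}(v)$ is a tree omitting $F$, and we continue with this tree.

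Each step increases the number of edges of the required kind, so there are at most $k-1$ steps. If we end with $L'=K$, we are done. Otherwise one piece of $g_K(v)$ lies in the component of $\Gamma-K$ that does not contain $v$. Pair $v$ with a non-neighbour in that piece. By the choice of the edges $g_F(v)$, we can fill $\Gamma-K$ from this pair, and Claim 7(a) applies. This move adds $\mathbf e_K-\mathbf e_{L'}$ to the vector.
\claimqed

Write $(a_K)$ as a sum of $o(n)$ vectors $\mathbf e_K-\mathbf e_L$, where $K$ and $L$ are in the same cluster and $a_K>0>a_L$. Assign pairwise disjoint tokens to these terms. Apply Claim 9 to each term in turn, with $Z$ consisting of all token vertices and all vertices used so far. Then cover the remaining exceptional vertices one at a time by Claim 8. We obtain a matching $M$ of size $o(n)$ with vector $(a_K)$. After deleting $V(M)$, all vertices are typical, and every part and every class has exactly $n'=n-|M|$ vertices.

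\smallskip\noindent
\emph{Step 5. Completing the matching.}
What remains of the residues defines a reduced graph. By Lemma~\ref{lem:nonextremal}, it can be partitioned into independent sets $S_1,\ldots,S_{n'}$, each with one vertex from every residue.

For each cluster $Q$, form a bipartite multigraph between its parts and its classes, with one edge for each remaining vertex of $V_Q$. It is $n'$-regular, so it splits into $n'$ perfect matchings. Each of these contains the edge of exactly one vertex of $W_Q$. Assign it to the set $S_l$ containing that vertex. This prescribes for $S_l$ one piece in every inner class, such that these pieces and the vertices of $S_l$ occupy every part once. Each piece of an inner class is prescribed exactly as many times as it has remaining vertices, and this number is $\Omega(n)$.

Process these pieces one at a time. Let $C$ be a piece of an inner class $K$. Each set $S_l$ for which $C$ is prescribed currently consists of typical vertices outside $K$, so it has $o(n)$ neighbours in $C$. Each vertex of $C$ has $o(n)$ neighbours outside $K$, so it has a neighbour in only $o(n)$ of these sets. By Hall's theorem, we can add the remaining vertices of $C$ to these sets, one to each, keeping them independent. At the end, $M\cup\{S_1,\ldots,S_{n'}\}$ is a perfect matching of $H(G)$.
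\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
If the theorem fails for some $k$, then for each $j$ there is a counterexample $G_j$ with $\varepsilon=1/j$ and parts of size $n_j\ge j$. This sequence contradicts Lemma~\ref{lem:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in the introduction. Choose $\varepsilon\le1$ small enough for Theorem~\ref{thm:partite} to hold for all $k\le\lceil1/c\rceil$. Put
\[
n=\max\bigl\{b(G),\lceil(2-\varepsilon)\Delta(G)\rceil\bigr\}.
\]
Then $n\ge c|G|$, so $n$ is large and $k=\lceil|G|/n\rceil\le\lceil1/c\rceil$. Also $\Delta(G)\le n/(2-\varepsilon)\le(1/2+\varepsilon)n$.

Add $kn-|G|$ isolated vertices, take any partition into $k$ parts of size $n$, and delete the edges inside parts. By Theorem~\ref{thm:partite}, the resulting graph splits into $n$ independent transversals. No transversal contains a deleted edge, so these are the colour classes of a proper colouring of $G$. Hence $\chi_s(G)\le n$.
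\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For large $|G|$ we have $\lceil(2-\varepsilon)\Delta\rceil<2\Delta$. Moreover, $b(G)\le2\Delta$, with equality if and only if $G$ contains $K_{\Delta,\Delta}$. Both assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\section*{Declaration of the use of AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
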